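\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cocon}{\textsc{Cocon}}
\newcommand{\bx}[1]{\lceil #1\rceil}
\newcommand{\ub}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\fn}[1]{\mathsf{fn}\,#1\Rightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\ctx}{\mathsf{ctx}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\ok}{\ \mathsf{ok}}
\newcommand{\type}{\ \mathsf{type}}
\newcommand{\tm}{\mathsf{tm}}
\newcommand{\obj}{\mathsf{obj}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\arr}{\mathsf{arr}}
\newcommand{\rec}{\mathsf{rec}}
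\newcommand{\qt}{\mathsf{box}}
\newcommand{\prm}{\mathsf{par}}
\newcommand{\typeof}{\mathsf{typeof}}
\newcommand{\Nf}{\mathsf{Nf}}
\newcommand{\vv}{\vdash_{\#}}
\newcommand{\vo}{\vdash_{*}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}

\title{Strong Normalization and Decidability for \cocon\\ over Arbitrary LF Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\cocon{} is a dependent type theory with universes whose data are terms of the logical framework LF, and whose recursive computations may in turn occur inside LF terms. Pientka, Thibodeau, Abel, Ferreira and Zucchini gave a weak head normalization theorem for one fixed signature and left decidability open. We treat every LF signature, including dependent and higher-order ones, with recursors over terms, variables and contexts. We prove strong normalization and show that typed definitional equality is untyped $\beta\eta$-conversion restricted to well-typed terms, so that it is decidable. Type checking is decidable when redexes carry type ascriptions, and undecidable without them. Finally, the closed inhabitants of a contextual type are exactly the canonical LF terms, so \cocon{} preserves the adequacy of LF encodings.
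\end{abstract}

\section{Introduction}

In higher-order abstract syntax (HOAS), the binders of an object language are written as functions of a framework, which then takes care of renaming and substitution. The logical framework LF~\cite{HHP} represents the untyped $\lambda$-calculus by a type $\tm$ and two constants:
\[
\lam:(\tm\to\tm)\to\tm \qquad\qquad \app:\tm\to\tm\to\tm .
\]
The encoding is adequate because an LF function cannot inspect its argument. For the same reason, recursive programs and inductive proofs about the encoding must be written somewhere else.

Despeyroux, Pfenning and Sch\"urmann~\cite{DPS} placed them on the other side of a box modality. Contextual types~\cite{NPP,P08} refine this modality to $\bx{\Psi\vdash A}$, the type of LF terms of type $A$ with free variables in $\Psi$, and so permit recursion under binders. Pientka and Abel~\cite{PA} generate recursion principles for such types from a signature. In their system LF is an index language, and comparing indices never runs a program.

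\cocon~\cite{Cocon,CoconLong} gives up this separation. It has dependent functions, a hierarchy of universes and contextual types, and any computation $t$ of contextual type may be spliced into an LF term as $\ub t\sigma$. Types can therefore mention programs that analyze syntax. The main theorem of~\cite{Cocon} is weak head normalization with subject reduction, for the signature above and its recursor. That paper names an algorithm for definitional equality, and with it decidable type checking, as the next step.

To our knowledge this step has remained open, even for that signature. Hu, Pientka and Sch\"opp~\cite{HPS} give categorical models of variants of \cocon. Hu and Pientka~\cite{DeLaM} prove decidability of conversion for \textsc{DeLaM}, a different theory in which the code under analysis lives in a layer of its own. Gaulin, Hu, Jang and Pientka~\cite{GHJP} have reported work in progress on normalization by evaluation for \cocon.

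In this paper we settle the question for all signatures. We define recursors over terms, variables and contexts for an arbitrary LF signature, allowing mutual recursion and large elimination, and prove the following, with or without the $\eta$-law for computation-level functions.
\begin{enumerate}
\item Reduction is confluent, preserves types, and is strongly normalizing on well-typed terms (Theorems~\ref{thm:cr}, \ref{thm:sr} and~\ref{thm:sn}).
\item Two terms of the same type are definitionally equal exactly when their $\beta$-normal forms agree up to $\eta$. Hence equality is decidable (Theorems~\ref{thm:eq} and~\ref{thm:deceq}).
\item Type checking is decidable if redexes carry type ascriptions. For the unannotated syntax of~\cite{Cocon} it is undecidable (Theorems~\ref{thm:check} and~\ref{thm:undec}).
\item \cocon{} is conservative over LF, and consistent (Theorem~\ref{thm:cons}).
\end{enumerate}

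The model of~\cite{Cocon} is a binary logical relation in the style of~\cite{AOV}, with a clause for each constant. Ours is a unary predicate on terms up to definitional equality, and it does not mention the signature. It shows that long normal forms exist, and untyped confluence shows that they are unique. A similar division of labor, with an untyped model in place of confluence, appears in Abel, Coquand and Dybjer~\cite{ACD}. Deciding $\beta\eta$-conversion by untyped means goes back to Coquand~\cite{Coq91}, and Liu and Weirich~\cite{LW} do so through confluence. Carneiro et al.~\cite{CCFLMW} survey the difficulties of relating typed and untyped conversion in the presence of $\eta$. We take the erasure of LF types to simple types from Harper and Pfenning~\cite{HP}. The negative half of (3) is an analogue of Dowek's theorem on typability in $\lambda\Pi$~\cite{Dowek}.

\section{Motivation}

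Consider the intrinsically typed $\lambda$-calculus, with a type $\obj$ of object types, a constant $\arr:\obj\to\obj\to\obj$, a family $\tm$ indexed by $\obj$, and
\[
\lam:\Pi A{:}\obj.\,\Pi B{:}\obj.\,(\tm\,A\to\tm\,B)\to\tm\,(\arr\,A\,B).
\]
In this section we omit the substitutions on unboxings. An induction over terms has a motive $\tau(\psi,a,m)$, where $\psi$ is an LF context, $a:\bx{\psi\vdash\obj}$ and $m:\bx{\psi\vdash\tm\,\ub a{}}$. The branch for $\lam$ receives $a$, $b$, a body $m:\bx{\psi,x{:}\tm\,\ub a{}\vdash\tm\,\ub b{}}$ and a hypothesis
\[
\tau\big((\psi,x{:}\tm\,\ub a{}),\ \bx{\psi,x\vdash\ub b{}},\ m\big).
\]
If $\tau$ mentions a function on contexts, as in the translation into cartesian closed categories sketched in~\cite{Cocon}, then checking this branch runs a recursor inside an LF index inside a type. Indexed families like this one lie outside the normalization theorem of~\cite{Cocon}. So do third-order constants, such as $\mathsf{callcc}:((\tm\to\tm)\to\tm)\to\tm$ in the untyped signature, which put function variables into the context.

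One observation makes the general case manageable. An embedded computation has no free LF variables, so LF substitution never enters it. Once the embedded computations of an LF term are stuck, they behave like constants, and what remains is normalization in the simply typed $\lambda$-calculus. We can therefore interpret a contextual type as the set of all its normalizing inhabitants, and justify recursors by the size of normal forms.

\section{\cocon{} over an Arbitrary Signature}

\subsection{Syntax}

Fix a finite signature that is well formed in ordinary LF. It gives each type family $a$ a closed telescope $\Delta_a$ of indices, and each constant $c$ a closed type $A_c$. A \emph{telescope} $\Delta$ is a list of declarations, and $\hat\Delta$ is the list of its variables. Simple types are $\alpha,\beta::=a\mid\alpha\to\beta$. The \emph{skeleton} of an LF type is given by $(a\,\vec M)^-=a$ and $(\Pi x{:}A.B)^-=A^-\to B^-$. The letter $S$ ranges over finite sets of simple types.
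\[
\begin{array}{lrcl}
\text{LF types} & A,B &::=& a\,\vec M\mid\Pi x{:}A.B\\
\text{LF terms} & M,N &::=& x\mid c\mid\lambda x.M\mid M\,N\mid\ub t\sigma\\
\text{LF contexts} & \Psi,\Phi &::=& \cdot\mid\psi\mid\Psi,x{:}A\\
\text{LF substitutions} & \sigma &::=& \cdot\mid\psi\mid\sigma,M\\
\text{Contextual types} & T &::=& \Psi\vdash A\ \mid\ \Psi\vv A\\
\text{Computations} & t,\tau &::=& y\mid\U_k\mid\bx T\mid(z{:}D)\To\tau\mid\fn z t\mid t\,s\\
&&\mid& \bx{\hat\Psi\vdash M}\mid\rec^{\I}_q\,\B\,\vec s\\
\text{Variables, arguments} & z &::=& y\mid\psi\qquad s\ ::=\ t\mid\Psi\\
\text{Domains, contexts} & D &::=& \tau\mid\ctx_S\qquad\Gamma\ ::=\ \cdot\mid\Gamma,z{:}D
\end{array}
\]
A context variable $\psi$ is declared at a \emph{schema} $\ctx_S$, and a variable $y$ at a type. The type $\bx{\Psi\vv A}$ classifies LF variables, and $\vo$ stands for either $\vdash$ or $\vv$. A family always has its full number of indices. We identify phrases up to renaming of bound variables.

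The first symbol of an LF context or substitution is its \emph{base}. Its \emph{shape} is its base together with its length. The erased context $\hat\Psi$ is itself a substitution, namely the weakening $\mathsf{wk}_{\hat\Psi}$ of~\cite{Cocon} in expanded form. Phrases are well scoped: computations have no free LF variables, and a substitution has as base either $\cdot$ or the base of the enclosing LF context. The computations \emph{embedded} in an LF phrase are the $t$ in its occurrences $\ub t\sigma$ that do not lie inside another computation.

\subsection{Substitution Operations}

If $\sigma$ has the shape of $\Phi$, then $[\sigma/\hat\Phi]$ replaces the variables of $\Phi$ by the entries of $\sigma$. In $\ub t{\sigma'}$ it acts on $\sigma'$ only. We write $[\sigma]$ or $[\vec N]$ when the variables are clear.

A computation-level substitution $\{\theta\}$ replaces variables $y$ by computations and variables $\psi$ by LF contexts $\Phi$. It puts $\Phi$ for $\psi$ in contexts, and $\hat\Phi$ for $\psi$ in erased contexts and substitutions, with the variables of $\Phi$ chosen fresh. We often write $\theta t$ for $\{\theta\}t$. Substitutions compose as usual, and $\theta([\sigma/\hat\Phi]M)=[\theta\sigma/\theta\hat\Phi]\,\theta M$.

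\subsection{Typing}

\begin{figure}[t]\small
\begin{mathpar}
\inferrule{ }{\Gamma\vdash\cdot\ok}\and
\inferrule{\psi{:}\ctx_S\in\Gamma}{\Gamma\vdash\psi\ok}\and
\inferrule{\Gamma;\Psi\vdash A\type}{\Gamma\vdash\Psi,x{:}A\ok}\and
\inferrule{\Gamma;\Psi\vdash\vec M:\Delta_a}{\Gamma;\Psi\vdash a\,\vec M\type}\and
\inferrule{\Gamma;\Psi,x{:}A\vdash B\type}{\Gamma;\Psi\vdash\Pi x{:}A.B\type}\and
\inferrule{x{:}A\in\Psi}{\Gamma;\Psi\vdash x:A}\and
\inferrule{ }{\Gamma;\Psi\vdash c:A_c}\and
\inferrule{\Gamma;\Psi,x{:}A\vdash M:B}{\Gamma;\Psi\vdash\lambda x.M:\Pi x{:}A.B}\and
\inferrule{\Gamma;\Psi\vdash M:\Pi x{:}A.B\\ \Gamma;\Psi\vdash N:A}{\Gamma;\Psi\vdash M\,N:[N/x]B}\and
\inferrule{\Gamma\vdash t:\bx{\Phi\vo A}\\ \Gamma;\Psi\vdash\sigma:\Phi}{\Gamma;\Psi\vdash\ub t\sigma:[\sigma/\hat\Phi]A}\and
\inferrule{\Gamma;\Psi\vdash M:A\\ \Gamma;\Psi\vdash A\equiv B}{\Gamma;\Psi\vdash M:B}\and
\inferrule{\varepsilon\text{ is $\cdot$ or the base of }\Psi\\ \Gamma;\Psi\vdash\vec M:\Delta}{\Gamma;\Psi\vdash(\varepsilon,\vec M):(\varepsilon,\Delta)}
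\end{mathpar}
\hrule
\begin{mathpar}
\inferrule{ }{\vdash\cdot}\and
\inferrule{\Gamma\vdash D:\U_k}{\vdash\Gamma,z{:}D}\and
\inferrule{y{:}\tau\in\Gamma}{\Gamma\vdash y:\tau}\and
\inferrule{ }{\Gamma\vdash\U_k:\U_{k+1}}\and
\inferrule{ }{\Gamma\vdash\ctx_S:\U_k}\and
\inferrule{\Gamma;\Psi\vdash A\type}{\Gamma\vdash\bx{\Psi\vo A}:\U_k}\and
\inferrule{\Gamma\vdash D:\U_i\\ \Gamma,z{:}D\vdash\tau:\U_j}{\Gamma\vdash(z{:}D)\To\tau:\U_{\max(i,j)}}\and
\inferrule{\Gamma,z{:}D\vdash t:\tau}{\Gamma\vdash\fn z t:(z{:}D)\To\tau}\and
\inferrule{\Gamma\vdash t:(z{:}D)\To\tau\\ \Gamma\vdash s:D}{\Gamma\vdash t\,s:\{s/z\}\tau}\and
\inferrule{\Gamma\vdash t:\tau\\ \Gamma\vdash\tau\equiv\tau':\U_k}{\Gamma\vdash t:\tau'}\and
\inferrule{\Gamma;\Psi\vdash M:A}{\Gamma\vdash\bx{\hat\Psi\vdash M}:\bx{\Psi\vdash A}}\and
\inferrule{\Gamma;\Psi\vdash M:A\\ \Gamma;\Psi\vdash M\equiv V:A\\ V\text{ a variable at }A}{\Gamma\vdash\bx{\hat\Psi\vdash M}:\bx{\Psi\vv A}}
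\end{mathpar}
\caption{Typing rules for LF (top) and for computations other than recursors (bottom)}\label{fig:typing}
\end{figure}

The rules are in Fig.~\ref{fig:typing}, with the following conventions. A list is typed against a telescope entry by entry, substituting earlier entries into later types. We have $\Gamma\vdash\Psi:\ctx_S$ if $\Gamma\vdash\Psi\ok$, all types declared in $\Psi$ have skeletons in $S$, and the base is $\cdot$ or some $\psi{:}\ctx_{S'}$ with $S'\subseteq S$. In $\Gamma;\Psi$, the term $V$ is a \emph{variable at $A$} if, for some $B$ with $\Gamma;\Psi\vdash B\equiv A$,
\begin{itemize}
\item $V=x$ and $x{:}B\in\Psi$, or
\item $V=\ub t{\hat\Phi}$, where $\Phi$ is a prefix of $\Psi$ and $\Gamma\vdash t:\bx{\Phi\vv B}$.
\end{itemize}
Every rule also has \emph{formation premises}, which we do not display. They say that the contexts it mentions are well formed, and so are both constituents of each function type and each contextual type it mentions.

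As in~\cite{Cocon}, a contextual type lies in every universe, so sorts are not unique. We write $\Gamma\vdash D\approx D'$ if well-formed domains are connected by a chain of equalities, each at some sort. A schema is related only to itself.

\subsection{Recursors}

\paragraph{Boxing a telescope.}
Let $A=\Pi\Delta.P$ with $P$ atomic. We put
\[
\Box_\Psi A=\bx{\Psi,\Delta\vdash P},\qquad
\qt_\Psi M=\bx{\hat\Psi,\hat\Delta\vdash M\,\hat\Delta},\qquad
m^\circ=\lambda\hat\Delta.\ub m{\hat\Psi,\hat\Delta}.
\]
The last two depend only on $\hat\Psi$ and $A^-$, and they act on lists entrywise. The telescope $\Box_\Psi(x_1{:}A_1,\dots,x_n{:}A_n)$ declares $m_i:\Box_\Psi[m_1^\circ,\dots,m_{i-1}^\circ]A_i$ for $i=1,\dots,n$.

\paragraph{Generic types.}
A branch for variables must speak about the type of an arbitrary declaration. For each $\alpha$ we define a closed telescope $\Xi_\alpha$ and a type $G_\alpha$ over it, and for each $A$ of skeleton $\alpha$ a list $\prm\,A$ of parameters. For atomic types,
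\[
\Xi_a=\Delta_a,\qquad G_a=a\,\hat\Delta_a,\qquad\prm(a\,\vec M)=\vec M.
\]
For function types we use raising~\cite{Miller}. Let $\Xi'$ and $G'$ arise from $\Xi_\beta$ and $G_\beta$ by replacing each use of a variable $w$ of $\Xi_\beta$ by $w\,x$, and then each declaration $w{:}B$ by $w{:}\Pi x{:}G_\alpha.B$. Then
\[
\Xi_{\alpha\to\beta}=\Xi_\alpha,\Xi',\qquad G_{\alpha\to\beta}=\Pi x{:}G_\alpha.G',\qquad
\prm(\Pi x{:}A.B)=\prm\,A,\ \lambda x.\prm\,B,
\]
where $\lambda x$ is applied to each entry. We write $G_\alpha[\vec N]$ for $[\vec N/\hat\Xi_\alpha]G_\alpha$.

\paragraph{Schemes.}
A \emph{scheme} has finitely many \emph{entries} $q$, each with a closed computation-level telescope $\Theta_q$, and finitely many \emph{cases} $b$. A case belongs to an entry $q(b)$ and has a closed telescope $\Theta_b$. Over $\Theta_b$ it has a \emph{pattern} $\pi_b:\Theta_{q(b)}$ and a list of \emph{calls} $\rho_j:\Theta_{q_j}$. Finally, a scheme says when raw arguments $\vec s$ \emph{match} $(b,\delta)$, where $\delta$ instantiates $\Theta_b$. We use three kinds of scheme for each $S$. In all of them $\psi$ is declared at $\ctx_S$.

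\emph{Terms.} Choose a set $F$ of families. Each $a\in F$ is an entry, with $\Theta_a=\psi,\ \Box_\psi(\Delta_a,x{:}a\,\hat\Delta_a)$. It has the following cases.
\begin{itemize}
\item For each $c:\Pi\Delta.a\,\vec M$, a case with telescope $(\psi,\ \vec m{:}\Box_\psi\Delta)$ and pattern
\[(\psi,\ \qt_\psi[\vec m^\circ]\vec M,\ \bx{\psi\vdash c\,\vec m^\circ}).\]
It is matched by $(\Psi,\vec\imath,\bx{\hat\Psi\vdash c\,\vec N})$, with $\delta=(\Psi,\qt_\Psi\vec N)$.
\item For each $\alpha\in S$ with target $a$, a case with telescope
\[(\psi,\ \vec k{:}\Box_\psi\Xi_\alpha,\ p{:}\bx{\psi\vv G_\alpha[\vec k^\circ]},\ \vec m{:}\Box_\psi\Delta),\quad\text{where }G_\alpha[\vec k^\circ]=\Pi\Delta.a\,\vec M,\]
and pattern $(\psi,\ \qt_\psi[\vec m^\circ]\vec M,\ \bx{\psi\vdash\ub p\psi\,\vec m^\circ})$. It is matched by $(\Psi,\vec\imath,\bx{\hat\Psi\vdash x\,\vec N})$ when $x{:}A\in\Psi$ and $A^-=\alpha$, with $\delta=(\Psi,\ \qt_\Psi\prm\,A,\ \bx{\hat\Psi\vdash x},\ \qt_\Psi\vec N)$.
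\end{itemize}
In both cases, each $m_i:\bx{\Phi\vdash a'\vec L}$ with $a'\in F$ and $\Phi:\ctx_S$ contributes the call $(\Phi,\qt_\Phi\vec L,m_i)$ to the entry $a'$. If $F$ contains all families, and $S$ contains the skeletons of all constants and is closed under subexpressions, then every $m_i$ contributes a call.

\emph{Contexts.} There is one entry, with telescope $\psi$. One case has the empty telescope and the pattern $\cdot$, and is matched by $\cdot$. For each $\beta\in S$ there is a case with telescope $(\psi,\vec l{:}\Box_\psi\Xi_\beta)$, pattern $(\psi,x{:}G_\beta[\vec l^\circ])$ and call $\psi$. It is matched by $(\Psi,x{:}B)$ when $B^-=\beta$, with $\delta=(\Psi,\qt_\Psi\prm\,B)$.

\emph{Variables.} Choose $\alpha\in S$. There is one entry, with $\Theta=\psi,\ \vec k{:}\Box_\psi\Xi_\alpha,\ p{:}\bx{\psi\vv G_\alpha[\vec k^\circ]}$.
\begin{itemize}
\item The case $\mathsf{top}$ has telescope $(\psi,\vec k)$, no calls, and pattern $(\Phi,\qt_\Phi\vec k^\circ,\bx{\psi,x\vdash x})$, where $\Phi=\psi,x{:}G_\alpha[\vec k^\circ]$.
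\item For $\beta\in S$, the case $\mathsf{pop}_\beta$ has telescope $(\Theta,\vec l{:}\Box_\psi\Xi_\beta)$, the call $(\psi,\vec k,p)$, and pattern $(\Phi,\qt_\Phi\vec k^\circ,\bx{\psi,x\vdash\ub p\psi})$, where $\Phi=\psi,x{:}G_\beta[\vec l^\circ]$.
\end{itemize}
Consider arguments $((\Psi,x{:}B),\vec\imath,\bx{\hat\Psi,x\vdash\lambda\vec x.\,h\,\vec N})$, where $h$ is declared in the context with skeleton $\alpha$. If $h=x$, they match $\mathsf{top}$ with $\delta=(\Psi,\qt_\Psi\prm\,B)$. If $h{:}A\in\Psi$, they match $\mathsf{pop}_{B^-}$ with $\delta=(\Psi,\ \qt_\Psi\prm\,A,\ \bx{\hat\Psi\vdash h},\ \qt_\Psi\prm\,B)$.

Throughout, a match requires that the case exists for the entry at hand, that $\delta$ has the right length, and that the box binds a list of the same shape as the context argument.

\paragraph{Typing.}
A recursor names a scheme and carries a motive $\tau_q$ for each entry, collected in $\I$, and a branch $t_b$ for each case, collected in $\B$. They bind the variables shown in the rule
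\[
\inferrule{\Gamma,\Theta_q\vdash\tau_q:\U_{k_q}\ \text{for all }q\\
\Gamma,\Theta_b,\overrightarrow{f_j{:}\{\rho_j\}\tau_{q_j}}\vdash t_b:\{\pi_b\}\tau_{q(b)}\ \text{for all }b\\
\Gamma\vdash\vec s:\Theta_{q_0}}
{\Gamma\vdash\rec^\I_{q_0}\,\B\,\vec s:\{\vec s\}\tau_{q_0}}
\]
Its formation premises include the typing of the patterns and calls in $\Gamma,\Theta_b$. These are always derivable, by Lemma~\ref{lem:box} below. We abbreviate $\rec^\I_q\,\B$ by $r_q$.

\subsection{Definitional Equality}

The $\beta$-rules are
\[
\begin{array}{rcll}
(\lambda x.M)\,N&\to&[N/x]M\\
\ub{\bx{\hat\Phi\vdash M}}\sigma&\to&[\sigma/\hat\Phi]M&\text{if $\sigma$ has the shape of $\hat\Phi$,}\\
(\fn z t)\,s&\to&\{s/z\}t&\text{if $s$ is a context just when $z$ is a context variable,}\\
r_q\,\vec s&\to&\{\delta,\overrightarrow{r_{q_j}(\delta\rho_j)/f_j}\}t_b&\text{if $\vec s$ matches $(b,\delta)$.}
\end{array}
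\]
The $\eta$-rules are
\[
\lambda x.M\,x\to M\ \ (x\notin M),\qquad
\bx{\hat\Psi\vdash\ub t{\hat\Psi}}\to t,\qquad
\fn z t\,z\to t\ \ (z\notin t).
\]
The last one, $\eta_\To$, is absent from~\cite{Cocon}. It may be included or omitted throughout.

Definitional equality $\equiv$ is a typed judgment on each class of phrases. It is generated by reflexivity, symmetry, transitivity, conversion, a congruence rule for each typing rule, and typed versions of the rules above. The first three $\beta$-equations have the premises of the introduction and elimination rules that type the redex, with no conversion in between. The fourth has the premises of the recursor rule, together with $\Gamma\vdash\delta:\Theta_b$ and $\Gamma\vdash\vec s\equiv\delta\pi_b:\Theta_q$. An $\eta$-equation has the premise that $M$ or $t$ has the corresponding function type or contextual type.

\begin{remark}
For the signature of the introduction and $S=F=\{\tm\}$, the term scheme is the recursor of~\cite{Cocon}. We take the introduction rule for $\vv$ from the long version~\cite{CoconLong}. We give $\vv$ the $\eta$-law, and we write $\bx{\psi\vdash\ub p\psi}$ where~\cite{Cocon} uses a variable $p$ as a term. Our formation premises are redundant by Lemma~\ref{lem:struct}. The $\beta$-equation of~\cite{Cocon}, which assumes only that $\fn yt$ has a function type, is admissible by Theorem~\ref{thm:eq}.

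The weak head reduction printed in~\cite{Cocon} has no rule for a recursor applied to $\bx{x\vdash\lam\,(\app\,x)}$, where the argument of $\lam$ is not an abstraction. Our rule applies that argument to a fresh variable. By $\eta$, this leaves definitional equality unchanged. No result of~\cite{Cocon} is used below.
\end{remark}

\section{Elementary Properties}

\begin{lemma}[Stability of Matching]\label{lem:stable}
Let $\vec s$ match $(b,\delta)$. Then $\theta\vec s$ matches $(b,\theta\delta)$. If redexes are contracted inside $\vec s$, the result matches $(b,\delta')$, where $\delta'$ arises by contracting their copies in $\delta$.
\end{lemma}
\begin{proof}
Matching inspects only the shape and skeletons of the context, and the box, head and number of arguments of the last component. The list $\delta$ is assembled from the context and $\vec N$ by constructions that commute with substitution and leave redexes intact. The only redex that can overlap the inspected part is an $\eta$-redex in the prefix $\lambda\vec x$ of the variable scheme. Contracting it changes neither $b$ nor $\delta$.
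\end{proof}

\begin{lemma}[Structural Properties]\label{lem:struct}\leavevmode
\begin{enumerate}
\item All judgments are preserved by inserting a well-formed declaration into $\Gamma$ or $\Psi$.
\item They are preserved by well-typed LF substitutions and computation-level substitutions.
\item They are preserved by replacing a declared type by an equal well-formed type.
\item Equal well-typed substitutions send a well-typed phrase to equal phrases.
\item The contexts and types of a derivable judgment are well formed, and both sides of an equality are well typed.
\item (Inversion) A typing derivation ends in a rule for the outermost constructor, followed by conversions.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1)--(5) in this order, by simultaneous inductions on derivations. In (2), replacing $\psi$ by $\Phi$ turns the base of a substitution into $\hat\Phi$, whose entries are typed by the variable rule. Prefixes and schemas are preserved, and the recursor equation is preserved by Lemma~\ref{lem:stable}. Item (3) is (2) for an identity substitution. In (4), the induction hypothesis for the formation premises shows that the two instances of the domain of a bound variable are equal, which lets us pass under the binder. In (5), the right side of a congruence is typed using (3) and (4). The right side of a $\beta$-equation is typed using (2) and, for recursors, (4). Item (6) holds because only conversion is not syntax-directed.
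\end{proof}

We use this lemma silently from now on.

\begin{lemma}[Injectivity of LF Types]\label{lem:lfinj}
Equal LF types are either $\Pi$-types with equal constituents, or instances of one family with equal indices. In particular they have the same skeleton. Contracting a redex $(\lambda x.M)\,N$ outside the embedded computations of a well-typed LF phrase gives an equal phrase.
\end{lemma}
\begin{proof}
Equalities of LF types arise only from congruence and the equivalence rules, so the first claim follows by induction, using Lemma~\ref{lem:struct}(3,4) for symmetry and transitivity. For the last claim, inversion and the first claim give the premises of the $\beta$-equation, and congruence does the rest.
\end{proof}

\begin{lemma}[Boxing and Generic Types]\label{lem:box}
In $\Gamma;\Psi$, for well-formed $\Delta$ and $A$:
\begin{enumerate}
\item If $\vec N:\Delta$, then $\qt_\Psi\vec N:\Box_\Psi\Delta$ and $(\qt_\Psi\vec N)^\circ\equiv\vec N$. If $\vec s:\Box_\Psi\Delta$, then $\vec s^{\,\circ}:\Delta$ and $\qt_\Psi(\vec s^{\,\circ})\equiv\vec s$.
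\item If $A^-=\alpha$, then $\prm\,A:\Xi_\alpha$ and $G_\alpha[\prm\,A]\equiv A$. If also $\vec N:\Xi_\alpha$ and $A\equiv G_\alpha[\vec N]$, then $\prm\,A\equiv\vec N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) is by induction on $\Delta$, with the $\beta$- and $\eta$-equations for LF functions and boxes. (2) is by induction on $\alpha$. For a function type, $G_{\alpha\to\beta}[\vec N_1,\vec N_2]=\Pi x{:}G_\alpha[\vec N_1].G_\beta[\vec N_2\,x]$. The first equation then follows by $\beta$, and the second by Lemma~\ref{lem:lfinj} and $\eta$.
\end{proof}

Call arguments $\Gamma\vdash\vec s:\Theta_q$ \emph{exposed} in the following situations. For the context scheme, the argument is not a context variable. For the other schemes, the first argument is $\Psi$ and the last is $\bx{\hat\Psi\vdash M}$, where $M=\lambda\vec x.\,h\,\vec N$ with $h$ a variable or constant, and $\Gamma;\Psi\vdash M:A$ for the LF type $A$ that $\Theta_q$ prescribes. For the variable scheme we also require that $h$ is declared in $\Psi$ and $M\equiv h:A$.

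\begin{lemma}[Coverage]\label{lem:cover}
Exposed arguments $\vec s$ match some $(b,\delta)$ with $\Gamma\vdash\delta:\Theta_b$ and $\vec s\equiv\delta\pi_b$. The body of each box in $\delta$ has the LF type that $\Theta_b$ prescribes.
\end{lemma}
\begin{proof}
All declarations of the context have skeletons in $S$, and each declared type $B$ equals $G_{B^-}[(\qt\,\prm\,B)^\circ]$ by Lemma~\ref{lem:box}. This settles the context scheme.

In the term scheme $A=a\,\vec\imath^{\,\circ}$. By inversion and Lemma~\ref{lem:lfinj}, $\vec x$ is empty, the declared type of $h$ is some $\Pi\Delta.a\,\vec M$, and $\vec N:\Delta$ and $[\vec N]\vec M\equiv\vec\imath^{\,\circ}$. So $\vec s$ matches. Lemma~\ref{lem:box}(1) types $\delta$, and gives $\vec\imath\equiv\qt_\Psi[\vec N]\vec M$ and the equality of the last components.

In the variable scheme $A=G_\alpha[\vec\imath^{\,\circ}]$, and by inversion the declared type $A'$ of $h$ equals $A$. So $\vec s$ matches, and $\vec\imath\equiv\qt\,\prm\,A'$ by Lemma~\ref{lem:box}. The last components are equal because $M\equiv h$.
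\end{proof}

\section{Reduction}

Let $\to_\beta$ and $\to_\eta$ be the closures of the rules under all constructors, on raw phrases. Let $\simeq$ be the equivalence they generate, and call phrases related by it \emph{convertible}. By induction on derivations, $\equiv$ and $\approx$ are contained in $\simeq$.

\begin{theorem}[Confluence]\label{thm:cr}
The relations $\to_\beta$, $\to_\eta$ and their union are confluent.
\end{theorem}
\begin{proof}
Both substitution operations send redexes to redexes and commute with contraction. For unboxing and the $\eta$-rule for boxes, this is because replacing $\psi$ changes the shapes of the binder and the substitution in the same way. For recursors it is Lemma~\ref{lem:stable}. Reduction changes neither shapes nor skeletons.

For $\beta$ we follow Takahashi~\cite{Tak}. Let $\Rrightarrow$ be parallel $\beta$-reduction. By induction and the preceding remarks, $M\Rrightarrow M'$ and $\sigma\Rrightarrow\sigma'$ imply $[\sigma]M\Rrightarrow[\sigma']M'$, and likewise for $\{\theta\}$. A phrase is a $\beta$-redex in at most one way. It stays such a redex when its proper subphrases are reduced in parallel, and its contractum then reduces in parallel accordingly, by Lemma~\ref{lem:stable} in the case of recursors. Hence $t\Rrightarrow t'$ implies $t'\Rrightarrow t^*$, where $t^*$ is the complete development of $t$.

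The relation $\to_\eta$ decreases size. Two distinct $\eta$-redexes are disjoint, or one lies in the part $M$ or $t$ of the other, and then the steps commute. So $\to_\eta$ is confluent.

By the Hindley--Rosen lemma~\cite[3.3.5--3.3.6]{Bar}, it remains to close $t\to_\beta t_1$ and $t\to_\eta t_2$ by $\eta$-steps from $t_1$ and at most one $\beta$-step from $t_2$. Suppose neither step destroys the other redex. Then we contract the residuals: an $\eta$-step does not duplicate the $\beta$-redex, and for an $\eta$-step inside a recursor redex we use Lemma~\ref{lem:stable}. Otherwise the two redexes overlap in one of
\[
(\lambda x.M\,x)\,N,\qquad\lambda x.(\lambda x'.M)\,x,\qquad
\ub{\bx{\hat\Psi\vdash\ub t{\hat\Psi}}}\sigma,\qquad
\bx{\hat\Psi\vdash\ub{\bx{\hat\Psi\vdash M}}{\hat\Psi}},
\]
or in the analogues of the first two for $\mathsf{fn}$. In each of these, $t_1=t_2$.
\end{proof}

\begin{definition}[Normal and Neutral Phrases]
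Neutral computations $e$, normal arguments $n$ and normal LF terms $M$ are given as follows, where all other subphrases are normal too:
\[
\begin{array}{rcl}
e&::=&y\mid e\,n\mid r_q\,\vec n\quad\text{with $\vec n$ stuck}\\
n&::=&e\mid\U_k\mid\bx T\mid(z{:}D)\To n\mid\fn z n\mid\bx{\hat\Psi\vdash M}\mid\Psi\\
M&::=&R\mid\lambda x.M\qquad\qquad R\ ::=\ x\mid c\mid\ub e\sigma\mid R\,M
\end{array}
\]
For the context scheme, \emph{stuck} means that the argument is a context variable. For the others it means that the last argument is neutral or has the form $\bx{\hat\Psi\vdash\lambda\vec x.\ub e\sigma\,\vec N}$.
\end{definition}

Call a phrase \emph{rigid} if it is neutral, of the form $R$, a sort, a schema, a function type, a contextual type, or an LF type, context or substitution. If $\eta_\To$ is omitted, functions $\fn zt$ are rigid too.

\begin{lemma}[Rigidity]\label{lem:rigid}\leavevmode
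\begin{enumerate}
\item Normal phrases contain no $\beta$-redex. The classes $e$, $n$, $M$ and $R$ are closed under $\to_\eta$.
\item Convertible rigid phrases have the same outermost constructor and convertible immediate subphrases.
\item Convertible terms of the form $\lambda\vec x.\,h\,\vec N$, with $h$ a variable, a constant or some $\ub e\sigma$, have convertible heads $h$ if one of the heads is not among the bound variables.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), inspect the grammar. Stuck arguments do not match, and they stay stuck under $\eta$. No rule applies at the root of a rigid phrase, and its reducts are rigid, so (2) follows from confluence. For (3), every reduct of such a term has the same form, with a reduct of $h$ as its head.
\end{proof}

Relative to $\Gamma$, define $\typeof(y)=\Gamma(y)$ and $\typeof(r_q\,\vec n)=\{\vec n\}\tau_q$. Put $\typeof(e\,n)=\{n/z\}\tau$ if $\typeof(e)\simeq(z{:}D)\To\tau$. By Lemma~\ref{lem:rigid}(2) this partial function is well defined up to $\simeq$, and it respects convertibility of neutrals. By inversion and induction on $e$,
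\begin{equation}\label{eq:typeof}
\Gamma\vdash e:\tau\quad\text{implies}\quad\tau\simeq\typeof(e).
\end{equation}

We next define $\eta$-long normal forms. The definition refers to $\simeq$ and not to typing, so that uniqueness is available before we know that function types are injective.

\begin{definition}[Long Phrases]
The following are defined together, relative to $\Gamma$ and to the skeletons of the LF variables in scope.
\begin{itemize}
\item An LF term is \emph{long} at $\alpha_1\to\dots\to\alpha_n\to a$ if it is $\lambda x_1\dots x_n.\,h\,\vec N$, the head $h$ has a simple type $\vec\beta\to a$, and $\vec N$ is long at $\vec\beta$. A head is a variable, a constant, or $\ub e\sigma$. In the last case $e$ is a long neutral with $\typeof(e)\simeq\bx{\Phi\vo B}$, the entries of $\sigma$ are long at the skeletons of $\Phi$, and the simple type is $B^-$.
\item LF types and contexts are long if their indices are long at the skeletons given by the signature.
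\item A long domain is a sort, a schema, a long neutral, or a function type or contextual type with long constituents.
\item An argument is long at $D$ if it is a long domain and $D\simeq\U_k$; or a long context and $D$ is a schema; or $\bx{\hat\Psi\vdash M}$ with $M$ long at $A^-$ and $D\simeq\bx{\Psi\vo A}$; or $\fn zt$ with $t$ long at $\tau$ and $D\simeq(z{:}D')\To\tau$. A long neutral is long at $D$ if $D$ is convertible to a neutral or, when $\eta_\To$ is omitted, to a function type.
\item A neutral is long if its motives are long domains, and its arguments and branches are long at the domains prescribed by the typing rules, computed with $\typeof$.
\end{itemize}
\end{definition}

Long phrases are normal. Being long is preserved when $\Gamma$ is extended, and when $\Gamma$ and $D$ are replaced by convertible ones.

\begin{lemma}[Uniqueness]\label{lem:unique}
Convertible phrases that are long at the same domain or simple type are identical. So are convertible long neutrals, long domains, long LF types and long LF contexts.
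\end{lemma}
\begin{proof}
By induction on the first phrase. By Lemma~\ref{lem:rigid}(2), the alternatives for $D$ exclude one another, and they determine the shape and skeletons, or the codomain up to $\simeq$. Convertible abstractions have convertible bodies, as we see by applying them to the bound variable. For boxes we unbox with $\hat\Psi$ instead. In all other cases both phrases are rigid, and we compare their subphrases from left to right. Once the earlier ones are identical, the next two are long at the same domain or simple type.
\end{proof}

\section{Kripke-style Logical Predicate}

We say that $s$ has the \emph{long form} $n$ at $D$ if $\Gamma\vdash s\equiv n:D$ and $n$ is long at $D$. We write $\Nf_\Gamma(D)$ for the set of such $s$. Long forms of LF phrases are defined in the same way. A domain $D$ has the long form $n$ if $D\approx n$ and $n$ is a long domain. By Lemma~\ref{lem:unique}, long forms are unique.

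An LF phrase is \emph{ready} if its embedded computations are long neutrals. It is \emph{normalizable} if it is definitionally equal to a ready phrase. Ready phrases are closed under abstraction, application, weakening and LF substitution, and hence so are normalizable ones.

Write $\Gamma'\supseteq\Gamma$ if $\Gamma'$ is a well-formed extension of $\Gamma$. By recursion on $k$ we define an inductive relation $\Gamma\Vdash_kD\mapsto X$, in the manner of Allen~\cite{Allen}. Here $X$ assigns a set of arguments to each $\Gamma'\supseteq\Gamma$.

\begin{definition}\label{def:pred}
$\Gamma\Vdash_kD\mapsto X$ holds if $D$ has a long form $n$ and one of the following applies.
\begin{enumerate}
\item $n$ is a schema or neutral, and $X(\Gamma')=\Nf_{\Gamma'}(D)$.
\item $n=\bx{\Psi\vo A}$, and $X(\Gamma')$ consists of the $\Gamma'\vdash t:D$ for which $\ub t{\hat\Psi}$ is normalizable at $A$ in $\Gamma';\Psi$. For $\vv$ we require that $\ub t{\hat\Psi}$ equals a ready variable at $A$.
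\item $n=\U_j$ with $j<k$, and $X(\Gamma')$ consists of the $\tau\in\Nf_{\Gamma'}(\U_j)$ with $\Gamma'\Vdash_j\tau\mapsto Y$ for some $Y$.
\item $n=(z{:}D_1)\To\tau$, we have $\Gamma\Vdash_kD_1\mapsto X_1$, and $\Gamma'\Vdash_k\{s/z\}\tau\mapsto Y_{\Gamma',s}$ for all $\Gamma'\supseteq\Gamma$ and $s\in X_1(\Gamma')$. Then $X(\Gamma')$ consists of the $t\in\Nf_{\Gamma'}(D)$ such that $t\,s\in Y_{\Gamma'',s}(\Gamma'')$ for all $\Gamma''\supseteq\Gamma'$ and $s\in X_1(\Gamma'')$.
\end{enumerate}
We then call $D$ \emph{good} at level $k$, and write $\sem D_{\Gamma'}$ for $X(\Gamma')$.
\end{definition}

\section{Semantic Properties}

\subsection{Semantic Properties of LF}

\begin{lemma}[LF Normalization]\label{lem:lfnorm}
Every normalizable LF term, type or context has a long form.
\end{lemma}
\begin{proof}
We may assume that the phrase is ready. Let $\Gamma;\Psi\vdash M:A$. Read each $\ub e{\varepsilon,\vec N}$ as a constant applied to $\vec N$, with the simple type given by the skeletons of $\typeof(e)$. By \eqref{eq:typeof} and Lemma~\ref{lem:lfinj}, $M$ is then a simply typed term of type $A^-$. So it has a $\beta$-normal form, and that form has a long $\eta$-expansion. These steps leave the embedded computations intact. Each $\beta$-step is a definitional equality by Lemma~\ref{lem:lfinj}, and each expansion is an $\eta$-equation under congruences. For types and contexts, treat the indices from left to right.
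\end{proof}

\subsection{Semantic Properties of Computations}

\begin{lemma}[Invariance]\label{lem:inv}
The family $X$ is determined by $\Gamma$ and $D$, independently of $k$. Goodness at level $k$ is preserved by raising $k$, extending $\Gamma$, and replacing $D$ by $D'\approx D$, and the interpretation stays the same. The sets $\sem D_{\Gamma'}$ grow with $\Gamma'$ and are closed under $\equiv$.
\end{lemma}
\begin{proof}
Each claim is by induction on $\Vdash_k$. The applicable clause and its data depend only on the long form of $D$, which is unique, is shared by $D'$, and persists in extensions. Closure under $\equiv$ uses congruence for unboxing in clause~(2) and for application in clause~(4).
\end{proof}

\begin{lemma}[Long Forms and Neutrals]\label{lem:neut}
Let $D$ be good in $\Gamma$. Then $\sem D_\Gamma\subseteq\Nf_\Gamma(D)$. Every variable declared at $D$ and every long neutral of type $D$ lies in $\sem D_\Gamma$.
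\end{lemma}
\begin{proof}
The inclusion is explicit except in clause~(2). There Lemma~\ref{lem:lfnorm} gives a long $M\equiv\ub t{\hat\Psi}$, and $t\equiv\bx{\hat\Psi\vdash M}$ by $\eta$ and congruence.

The second claim is by induction on $\Vdash_k$, for all extensions of $\Gamma$. Clause~(1) is immediate. In clause~(2), $\ub e{\hat\Psi}$ is ready, and for $\vv$ it is a variable at $A$. In clause~(3), $e$ is good by clause~(1). In clause~(4), let $s\in\sem{D_1}$ have the long form $n$. Then $e\,s\equiv e\,n$, which is a long neutral by~\eqref{eq:typeof}, so the induction hypothesis applies. It remains to give $e$ a long form. Without $\eta_\To$ it is long already. With $\eta_\To$, the induction hypothesis puts a fresh $z$ in $\sem{D_1}$, so $e\,z$ has a long form $n$, and $e\equiv\fn zn$.
\end{proof}

\begin{lemma}[Type Formers]\label{lem:formers}\leavevmode
\begin{enumerate}
\item If $\Psi$ and $A$ are normalizable, then $\bx{\Psi\vo A}$ is good at every level. Its interpretation is given by clause~(2) with this $\Psi$ and $A$.
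\item Let $(z{:}D)\To\tau$ be well formed. Suppose $D$ is good at level $k$, and so is $\{s/z\}\tau$ for every $s\in\sem D$ in every extension. Then $(z{:}D)\To\tau$ is good at level $k$. Its interpretation is given by clause~(4) with this $D$ and $\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use Lemma~\ref{lem:lfnorm}, congruence and context conversion. For (2), we have $z\in\sem D_{\Gamma,z{:}D}$, so $D$ and $\tau$ have long forms $n_1$ and $n_2$. By congruence, $(z{:}n_1)\To n_2$ is the long form of the function type. Since $\{s/z\}n_2\approx\{s/z\}\tau$, Lemma~\ref{lem:inv} gives the claim.
\end{proof}

Let $\vec s:\Theta_q$ have long forms. Its \emph{measure} is the size of the body of the long form of its last component in the term scheme, and the length of its first component in the other schemes. The measure is invariant under $\equiv$.

\begin{lemma}[Descent]\label{lem:descent}
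If $\vec s$ matches $(b,\delta)$, and $\vec s:\Theta_q$ and $\delta\rho_j:\Theta_{q_j}$ have long forms, then $\delta\rho_j$ has smaller measure than $\vec s$.
\end{lemma}
\begin{proof}
In the context and variable schemes the context loses a declaration. In the term scheme the last argument is $\bx{\hat\Psi\vdash h\,\vec N}$. By confluence its long form is $\bx{\hat\Psi\vdash h\,\vec N'}$ with $N_i\simeq N_i'=\lambda\hat\Delta.R_i$. A call ends in some $\qt_\Psi N_i$. This is convertible to the long term $\bx{\hat\Psi,\hat\Delta\vdash R_i}$, which is therefore its long form.
\end{proof}

\section{Validity in the Model}

Write $\Gamma'\Vdash\theta:\Gamma$ if, for every $z{:}D$ in $\Gamma$, the domain $\theta D$ is good in $\Gamma'$ and $\theta z\in\sem{\theta D}_{\Gamma'}$. We then call $\theta$ \emph{reducible}.

\begin{theorem}[Fundamental Theorem]\label{thm:fund}
Let $\Gamma'\Vdash\theta:\Gamma$.
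\begin{enumerate}
\item If $\Gamma\vdash s:D$, then $\theta D$ is good and $\theta s\in\sem{\theta D}_{\Gamma'}$.
\item If an LF context, type, term or substitution is well typed in $\Gamma$, then its instance under $\theta$ is normalizable.
\end{enumerate}
\end{theorem}
\begin{proof}
By induction on typing derivations, for all $\Gamma'$ and $\theta$. The judgment $\ctx_S:\U_k$ is read as saying that $\ctx_S$ is good at level $k$, which is clause~(1). Equality premises need no induction hypothesis: they are stable under $\theta$, and the model is closed under equality. This settles both conversion rules.

When a premise has the context $\Gamma,\Gamma_1$, the induction hypothesis applies to the formation of each declaration in $\Gamma_1$. By Lemma~\ref{lem:neut}, extending $\theta$ by the identity then gives a reducible substitution into $\Gamma',\theta\Gamma_1$. We call this \emph{lifting}.

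\emph{LF rules.} For a base $\psi$, the context $\theta\psi$ has a long form. Variables and constants are ready. All other rules except unboxing follow from the closure properties of normalizable phrases. For $\ub t\sigma$ with $t:\bx{\Phi\vo A}$, the formation premises make $\theta\Phi$ and $\theta A$ normalizable. By Lemma~\ref{lem:formers}(1) and the hypothesis for $t$, we have $\ub{\theta t}{\theta\hat\Phi}\equiv N$ with $N$ ready. Also $\theta\sigma\equiv\sigma'$ with $\sigma'$ ready. Hence
\[
\ub{\theta t}{\theta\sigma}=[\theta\sigma]\ub{\theta t}{\theta\hat\Phi}\equiv[\sigma']N,
\]
and the right side is ready.

\emph{Variables, contexts and types.} Variables and sorts are immediate. Context arguments have long forms by (2) and Lemma~\ref{lem:lfnorm}. Contextual types and function types are good at the required level by Lemma~\ref{lem:formers}. They have long forms at their sort by congruence, using lifting for a codomain.

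\emph{Functions and applications.} By the formation premises, Lemma~\ref{lem:formers}(2) describes the interpretation of the function type. This settles application. For a function we have $\theta(\fn zt)\,s\equiv\{\theta,s/z\}t$, which lies in the required set by hypothesis. Lifting gives a long form of the body, and so of the function.

\emph{Boxes.} Unboxing $\theta\bx{\hat\Psi\vdash M}$ with the identity gives $\theta M$, which is normalizable, so Lemma~\ref{lem:formers}(1) applies. For $\vv$, we also have $\theta M\equiv\theta V$. Either $\theta V$ is an LF variable, or it is $\ub{\theta t}{\theta\hat\Phi}$. In the second case the hypothesis for $t$ makes it equal to a ready variable in the prefix $\theta\Phi$, which is also one in $\theta\Psi$.

\emph{Recursors.} Let $r_q$ now denote the instance of the recursor under $\theta$. We claim that in every extension of $\Gamma'$, for all entries $q$ and reducible $\vec s:\Theta_q$,
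\[
r_q\,\vec s\in\sem{\{\theta,\vec s\}\tau_q}.
\]
The type is good by the hypothesis for the motive. We use a side induction on the measure of $\vec s$. By Lemma~\ref{lem:inv} we may replace $\vec s$ by its long form. In the term and variable schemes, Lemmas~\ref{lem:formers}(1) and~\ref{lem:lfnorm} give the last component as $\bx{\hat\Psi\vdash M}$, where $M$ is long and has the prescribed LF type.

Suppose $\vec s$ is stuck. By lifting, the motives and branches have long forms. So $r_q\,\vec s$ equals a long neutral, and Lemma~\ref{lem:neut} applies.

Otherwise $\vec s$ is exposed. In the variable scheme this uses that $M$ equals a ready variable, which by Lemma~\ref{lem:rigid}(3) is its head. Lemma~\ref{lem:cover} gives a match $(b,\delta)$. Each component of $\delta$ is a prefix of a long context or a box with a ready body, and at $\vv$ that body is an LF variable. So $\delta$ is reducible, by the hypotheses for the formation of $\Theta_b$ and Lemma~\ref{lem:formers}(1). The hypotheses for the calls show that each $\delta\rho_j$ is reducible. By Lemma~\ref{lem:descent} and the side hypothesis, so is each $r_{q_j}(\delta\rho_j)$. The hypothesis for $t_b$ now places the contractum in $\sem{\{\theta,\delta\pi_b\}\tau_q}$. The contractum equals $r_q\,\vec s$, and $\delta\pi_b\equiv\vec s$, so the claim follows.
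\end{proof}

By lifting, the identity substitution of a well-formed context is reducible. So every well-formed domain is good, $\sem D$ contains every argument of type $D$, and every well-typed phrase has a long form.

\begin{theorem}[Typed Equality Is Untyped Conversion]\label{thm:eq}
We have $\Gamma\vdash s\equiv s':D$ if and only if $\Gamma\vdash s:D$, $\Gamma\vdash s':D$ and $s\simeq s'$. The same holds for LF phrases, and for $\approx$ on well-formed domains. Consequently, sorts, function types, the two kinds of contextual type and neutral types are pairwise distinct under $\approx$, and the type formers are injective.
\end{theorem}
\begin{proof}
Convertible well-typed phrases have convertible long forms, which are identical by Lemma~\ref{lem:unique}. The converse was noted before Theorem~\ref{thm:cr}. For the consequences, apply Lemma~\ref{lem:rigid}(2) and then the first part to the constituents.
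\end{proof}

\begin{theorem}[Subject Reduction]\label{thm:sr}
If $\Gamma\vdash s:D$ and $s\to_\beta s'$, then $\Gamma\vdash s\equiv s':D$, and likewise for LF phrases. A well-typed phrase without $\beta$-redexes is normal.
\end{theorem}
\begin{proof}
By induction on typing. Steps below the root follow by congruence. For a root step of one of the first three kinds, inversion and injectivity give the premises of the equation. In particular, a box of type $\bx{\Psi\vo A}$ has a body of type $A$ in $\Psi$. At $\vv$ this body equals a ready variable, by Theorem~\ref{thm:fund}. With Lemma~\ref{lem:rigid}(3), it follows that well-typed arguments which match are exposed. Lemma~\ref{lem:cover} then gives the premises of the recursor equation.

For the second claim, note that a normal term of function type is neutral or a function, and one of contextual type is neutral or a box of the right shape. So a well-typed elimination of a non-neutral normal term by application or unboxing is a redex. Normal arguments of a recursor that are not stuck are exposed, as above, and so they match.
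\end{proof}

\section{Strong Normalization}

We now run Tait's method a second time, in the form given in~\cite{GLT}. The first model supplies the well-founded order on types, so universes need no further interpretation. In this section reduction means $\to_\beta$, and SN means strongly normalizing.

\begin{lemma}\label{lem:lfsn}
A well-typed LF phrase is SN if its embedded computations are SN.
\end{lemma}
\begin{proof}
It suffices to treat terms. Fix $\Gamma$, and assign simple types to LF terms by the usual rules and the following one: $\ub t\sigma$ has type $B^-$ if $\Gamma\vdash t:\bx{\Phi\vo B}$ and $\sigma$ has the shape and simple types of $\Phi$. Well-typed terms are simply typed. Simple typing is preserved by reduction, by Theorems~\ref{thm:eq} and~\ref{thm:sr}.

Let $\R_a$ be the set of SN terms of simple type $a$. Let $\R_{\alpha\to\beta}$ be the set of terms of that type which send $\R_\alpha$ into $\R_\beta$ by application. As usual, these sets consist of SN terms, are closed under reduction, and contain every non-abstraction of the right type whose one-step reducts they contain.

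Call $\Gamma\vdash t:\bx{\Phi\vo B}$ \emph{safe} if $\ub t\sigma\in\R_{B^-}$ whenever the entries of $\sigma$ lie in the sets $\R$ for $\Phi$. The usual induction on simple typing shows:
\begin{quote}
$(*)$ If the computations embedded in a term $N$ of simple type $\alpha$ are safe, then $[\sigma]N\in\R_\alpha$ for every $\sigma$ with entries in $\R$.
\end{quote}
The only new case is $[\sigma]\ub t{\sigma'}=\ub t{[\sigma]\sigma'}$, where safety applies directly.

It remains to show that an SN computation $t$ is safe at each of its contextual types. We use induction on $t$ along reduction and the proper subterm relation, whose union is well founded on SN terms, with a side induction on the reductions of $\sigma$. A step inside $t$ or $\sigma$ is covered by these hypotheses. The only other reduct of $\ub t\sigma$ is $[\sigma]N$, where $t=\bx{\hat\Phi\vdash N}$. The computations embedded in $N$ are proper subterms of $t$. They are therefore safe, and $(*)$ applies.
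\end{proof}

Suppose $\Gamma\vdash D\approx(z{:}D_1)\To\tau$ and $\Gamma'\supseteq\Gamma$. The \emph{components} of $(\Gamma,D)$ are the pairs $(\Gamma',D')$ with $D'\approx D_1$, or $D'\approx\{s/z\}\tau$ for some $\Gamma'\vdash s:D_1$. This relation is well founded, by induction on the derivation that $D$ is good. Indeed, by injectivity and Theorem~\ref{thm:fund}, clause~(4) has a premise for every component.

By recursion on components, let $\C_\Gamma(D)$ be the set of SN arguments $\Gamma\vdash t:D$ such that, if $D\approx(z{:}D_1)\To\tau$, then
\[
t\,s\in\C_{\Gamma'}(\{s/z\}\tau)\qquad\text{for all }\Gamma'\supseteq\Gamma\text{ and }s\in\C_{\Gamma'}(D_1).
\]
This set depends only on the $\approx$-class of $D$, and it grows with $\Gamma$.

\begin{lemma}\label{lem:cand}
$\C_\Gamma(D)$ is closed under reduction. If $\Gamma\vdash t:D$, the term $t$ is not of the form $\fn z{t'}$, and all one-step reducts of $t$ lie in $\C_\Gamma(D)$, then so does $t$.
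\end{lemma}
\begin{proof}
By induction on components, with Theorem~\ref{thm:sr}. For the second claim at a function type, use a side induction on the reductions of the argument $s$. The reducts of $t\,s$ have the form $t'\,s$ or $t\,s'$, and $\{s'/z\}\tau\approx\{s/z\}\tau$.
\end{proof}

\begin{theorem}[Strong Normalization]\label{thm:sn}
Every well-typed phrase is SN.
\end{theorem}
\begin{proof}
Let $\theta z\in\C_{\Gamma'}(\theta D)$ for all $z{:}D$ in $\Gamma$. We show by induction on typing that $\Gamma\vdash s:D$ implies $\theta s\in\C_{\Gamma'}(\theta D)$, and that the computations embedded in the instance of a well-typed LF phrase are SN. Variables lie in $\C$ by Lemma~\ref{lem:cand}. So $\theta$ can be lifted under binders, and the theorem is the case where $\theta$ is the identity.

The LF rules, variables, sorts, application and conversion are immediate. Contexts, boxes and contextual types are SN by Lemma~\ref{lem:lfsn}, and function types are SN by lifting. None of these has a function type, so they lie in $\C$. A function $\theta(\fn zt)$ is SN by lifting. Its application to $s\in\C$ lies in $\C$ by Lemma~\ref{lem:cand} and induction on the reductions of the body and of $s$, since every root contractum is a reduct of $\{\theta,s/z\}t$.

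For a recursor, $\theta\I$ and $\theta\B$ are SN by lifting. Let $r'_q$ be the recursor formed from any reducts of them. We claim that, in every extension, $r'_q\,\vec s\in\C(\{\theta,\vec s\}\tau_q)$ for all well-typed SN arguments $\vec s:\Theta_q$. We use induction on the measure of $\vec s$, and then on the reductions of the motives, branches and arguments. By Lemma~\ref{lem:cand} it suffices to examine one-step reducts. Steps below the root preserve the measure and, up to $\approx$, the type.

At the root, $\vec s$ matches some $(b,\delta)$, and $\delta$ is well typed as in the proof of Theorem~\ref{thm:sr}. The computations embedded in the contexts and box bodies of $\delta$ are subterms of $\vec s$. So $\delta$ is SN by Lemma~\ref{lem:lfsn}. It lies in $\C$, because $\Theta_b$ contains no function type. By the hypotheses for the calls, each $\delta\rho_j$ lies in $\C$, and by Lemma~\ref{lem:descent} so does each $r'_{q_j}(\delta\rho_j)$. The contractum is a reduct of
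\[
\{\theta,\delta,\overrightarrow{r'_{q_j}(\delta\rho_j)/f_j}\}t_b ,
\]
which lies in $\C(\{\theta,\delta\pi_b\}\tau_q)$ by the hypothesis for the branch. Since $\delta\pi_b\equiv\vec s$, this proves the claim.
\end{proof}

\section{Decidability and Consistency}

\begin{theorem}[Decidability of Equality]\label{thm:deceq}
Two phrases of the same type are definitionally equal if and only if their $\beta$-normal forms have the same $\eta$-normal form. Hence $\equiv$ and $\approx$ are decidable on well-typed phrases.
\end{theorem}
\begin{proof}
The $\beta$-normal forms exist by Theorem~\ref{thm:sn}, and they are normal by Theorem~\ref{thm:sr}. By Lemma~\ref{lem:rigid}(1), their $\eta$-normal forms admit no step of either kind. By confluence these coincide exactly when the phrases are convertible. Now apply Theorem~\ref{thm:eq}.
\end{proof}

For type checking, add ascriptions $(t:\tau)$ and $(M:A)$. An ascription has the indicated type if that type is well formed and the term has it. Ascriptions are erased whenever a rule moves a phrase into a type, a context or an equation. Variables, constants, applications, unboxings, recursors and ascriptions are \emph{inferable}. A phrase is \emph{annotated} if the function of every application and the computation of every unboxing in it are inferable. Normal phrases are annotated as they stand.

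\begin{theorem}[Decidability of Type Checking]\label{thm:check}
For annotated $\Gamma$, $\tau$ and $t$, it is decidable whether $\Gamma$ and $\tau$ are well formed and $\Gamma\vdash t:\tau$. Every derivable typing judgment of \cocon{} is the erasure of a derivable annotated one.
\end{theorem}
\begin{proof}
We define three procedures by recursion on annotated phrases in well-formed contexts, together with their LF counterparts. They normalize and compare only phrases already known to be well typed, so they terminate.

\emph{Inference} fails if an inferable term has no type. Otherwise it returns a type whose $\approx$-class is the set of all its types. For an application or unboxing, infer the type of the eliminated term and normalize it. Require a function type or a contextual type respectively, and check the argument or substitution. For an ascription or recursor, check the premises of its rule from left to right.

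\emph{Sorting} computes $\{k\mid\Gamma\vdash D:\U_k\}$, which is empty, a singleton, or a final segment of $\mathbb N$. For a schema or a well-formed contextual type it is $\mathbb N$. For $\U_k$ it is $\{k+1\}$. For an inferable term it is read off the normal form of the inferred type. For a function type it is the set of maxima of elements of the two sets for the constituents. In all other cases it is empty.

\emph{Checking} against a well-formed domain first normalizes that domain. A function requires a function type, and a box requires a contextual type of its shape; in both cases we check the body. A type former requires a sort in its computed set. A context is checked declaration by declaration. For an inferable term we compare with the inferred type.

At $\bx{\Psi\vv A}$ we must also decide whether the body $M$ equals a variable at $A$. By Theorem~\ref{thm:fund} we may take that variable to be ready. By Lemma~\ref{lem:rigid}(3), the head of the normal form of $M$ then leaves one candidate up to equality. It is $x$ if the head is $x$. If the head is $\ub e\sigma$, it is $\ub e{\hat\Phi}$, where $\Phi$ is the prefix of $\Psi$ with the shape of $\sigma$. The type of the well-typed neutral $e$ is computed by following the definition of $\typeof$, normalizing at each application. The remaining conditions are equality tests.

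Each step is sound by the typing rules. It is complete by inversion and Theorem~\ref{thm:eq}.

For the last claim, take a derivation and ascribe to each eliminated term the $\beta$-normal form of the type used for it. These normal forms are well formed by Theorem~\ref{thm:sr}, and they need no further ascriptions.
\end{proof}

The ascriptions cannot be dropped. An unannotated function can hide a type that contains a proof.

\begin{theorem}[Undecidability without Annotations]\label{thm:undec}
For every signature, it is undecidable whether $\Gamma\vdash t:\U_1$, given a well-formed $\Gamma$ and an unannotated $t$.
\end{theorem}
\begin{proof}
We reduce from the halting problem for two-counter machines started at zero~\cite{Minsky}. Let $\Gamma$ declare
\[
X,K:\U_0,\quad o:K,\quad \mathit{suc}:K\To K,\quad Q_i:K\To K\To\U_0\ \text{ for each state }i,
\]
\[
g:X\To\U_0,\qquad d:((Z{:}\U_0)\To Z)\To\U_0.
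\]
It also assumes $Q_0\,o\,o$ and a Horn clause for each transition, such as $(m{:}K)\To(n{:}K)\To Q_i\,m\,n\To Q_j\,(\mathit{suc}\,m)\,n$ for an increment. For the halting state $i$ it assumes $(m{:}K)\To(n{:}K)\To Q_i\,m\,n\To X$.

In $\Gamma$, and in $\Gamma,h{:}X\To\U_0$, every well-typed neutral is an applied variable. A smallest counterexample would be a stuck recursor. Its arguments would contain a context variable or an applied variable of contextual type, and there are none. So the normal terms of type $K$ are numerals. By induction on normal terms, $Q_i\,m\,n$ is inhabited exactly for the reachable configurations, and $X$ is inhabited exactly if the machine halts. Put
\[
t=(\fn w\U_0)\ \Big(\fn y\big(\fn v d\,(\fn Z y\,(\fn{v'}Z))\big)\,(y\,g)\Big).
\]
We show that $\Gamma\vdash t:\U_1$ if and only if $X$ is inhabited.

If $\Gamma\vdash t_0:X$, give $y$ the type $(h{:}X\To\U_0)\To h\,t_0$. Then $y\,(\fn{v'}Z)$ has type $Z$, and $t$ has type $\U_1$.

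Conversely, suppose $t$ is typable. By inversion, $y$ has a type that is well formed in $\Gamma$, and we may take it to be normal. Because $y\,g$ is typable, this type is $(h{:}D)\To\tau$ with $D\approx X\To\U_0$. The type of $d$ forces $\{(\fn{v'}Z)/h\}\tau\simeq Z$, and $Z$ is not free in $\tau$. By confluence, the normal type $\tau$ is not a sort, a function type, a contextual type, or an applied variable with a head other than $h$. So $\tau=h\,t_0$ with $\Gamma,h{:}X\To\U_0\vdash t_0:X$. Then $\{g/h\}t_0$ inhabits $X$ in $\Gamma$.
\end{proof}

Finally, let \emph{pure LF} be the system of the LF rules without unboxing and context variables. Its long terms are the usual canonical forms.

\begin{theorem}[Conservativity and Consistency]\label{thm:cons}
Let $\Psi$ and $A$ be well formed in pure LF. Then $M\mapsto\bx{\hat\Psi\vdash M}$ is a bijection from the long terms of type $A$ in $\Psi$ in pure LF to the closed computations of type $\bx{\Psi\vdash A}$ modulo $\equiv$. Moreover, there is no $t$ with $X{:}\U_0\vdash t:X$.
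\end{theorem}
\begin{proof}
The map is injective by Lemma~\ref{lem:unique}. There is no closed neutral, since a stuck recursor contains a free context variable or a smaller neutral in the same context. So the long form of a closed $t:\bx{\Psi\vdash A}$ is $\bx{\hat\Psi\vdash M}$, where $M$ has no embedded computations and $\cdot\,;\Psi\vdash M:A$.

We show by induction on $M$ that this judgment holds in pure LF. Abstractions follow by inversion. For $M=h\,\vec N$ with $h:\Pi\Delta.P$, inversion and Lemma~\ref{lem:lfinj} give $\vec N:\Delta$ and $[\vec N]P\equiv A$. By induction from left to right, $\vec N:\Delta$ holds in pure LF. The proofs of Lemmas~\ref{lem:struct}, \ref{lem:lfinj} and~\ref{lem:lfnorm} stay within pure LF when their inputs do. So $[\vec N]P$ and $A$ have long forms there. These are identical by Lemma~\ref{lem:unique}, and hence the two types are equal in pure LF.

For consistency, a normal term of type $X$ would be neutral. The only well-typed neutral in the context $X{:}\U_0$ is $X$ itself, and $\U_0\not\approx X$.
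\end{proof}

\section{Conclusion}

For every LF signature, \cocon{} is strongly normalizing and conservative over LF, and its definitional equality can be decided by untyped normalization. Type checking is decidable once redexes are annotated, and not otherwise. The proofs use the signature only through three facts about recursors: stability of matching, coverage and descent.

Our strong normalization theorem concerns the $\beta$-rules; we apply $\eta$ only to normal forms. Our schemas classify declarations by their skeletons, and the indices of a term live in the same LF context as the term. Finer schemas, strengthening of indices and first-class LF substitutions are not treated. As in~\cite{Cocon}, a recursor computes on a concrete LF variable but not on an unknown one of type $\bx{\Psi\vv A}$. It would be useful to extend the decision procedure to these features.

\begin{thebibliography}{99}\small
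\bibitem{ACD} A. Abel, T. Coquand, P. Dybjer. Normalization by evaluation for Martin-L\"of type theory with typed equality judgements. \emph{LICS}, 2007.
\bibitem{AOV} A. Abel, J. \"Ohman, A. Vezzosi. Decidability of conversion for type theory in type theory. \emph{Proc. ACM Program. Lang.} 2(POPL), 2018.
\bibitem{Allen} S. Allen. A non-type-theoretic definition of Martin-L\"of's types. \emph{LICS}, 1987.
\bibitem{Bar} H. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.
\bibitem{CCFLMW} M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melli\`es, S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
\bibitem{Coq91} T. Coquand. An algorithm for testing conversion in type theory. In \emph{Logical Frameworks}, Cambridge University Press, 1991.
\bibitem{DPS} J. Despeyroux, F. Pfenning, C. Sch\"urmann. Primitive recursion for higher-order abstract syntax. \emph{TLCA}, 1997.
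\bibitem{Dowek} G. Dowek. The undecidability of typability in the lambda-Pi-calculus. \emph{TLCA}, 1993.
\bibitem{GHJP} A. Gaulin, J. Hu, J. Jang, B. Pientka. Normalization by evaluation for Cocon, part 1: evaluation (work in progress). Seminar slides, McGill University, August 2024.
\bibitem{GLT} J.-Y. Girard, Y. Lafont, P. Taylor. \emph{Proofs and Types}. Cambridge University Press, 1989.
\bibitem{HHP} R. Harper, F. Honsell, G. Plotkin. A framework for defining logics. \emph{J. ACM} 40(1), 1993.
\bibitem{HP} R. Harper, F. Pfenning. On equivalence and canonical forms in the LF type theory. \emph{ACM Trans. Comput. Log.} 6(1), 2005.
\bibitem{DeLaM} J. Z. S. Hu, B. Pientka. DeLaM: a dependent layered modal type theory for meta-programming. arXiv:2404.17065, 2024.
\bibitem{HPS} J. Z. S. Hu, B. Pientka, U. Sch\"opp. A category theoretic view of contextual types: from simple types to dependent types. arXiv:2206.02831, 2022.
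\bibitem{LW} Y. Liu, S. Weirich. Algorithmic conversion with surjective pairing: a syntactic and untyped approach. \emph{POPL}, 2026.
\bibitem{Miller} D. Miller. Unification under a mixed prefix. \emph{J. Symbolic Comput.} 14(4), 1992.
\bibitem{Minsky} M. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.
\bibitem{NPP} A. Nanevski, F. Pfenning, B. Pientka. Contextual modal type theory. \emph{ACM Trans. Comput. Log.} 9(3), 2008.
\bibitem{P08} B. Pientka. A type-theoretic foundation for programming with higher-order abstract syntax and first-class substitutions. \emph{POPL}, 2008.
\bibitem{PA} B. Pientka, A. Abel. Well-founded recursion over contextual objects. \emph{TLCA}, 2015.
\bibitem{CoconLong} B. Pientka, A. Abel, F. Ferreira, D. Thibodeau, R. Zucchini. Cocon: computation in contextual type theory. arXiv:1901.03378, 2019.
\bibitem{Cocon} B. Pientka, D. Thibodeau, A. Abel, F. Ferreira, R. Zucchini. A type theory for defining logics and proofs. \emph{LICS}, 2019. arXiv:1905.02617.
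\bibitem{Tak} M. Takahashi. Parallel reductions in $\lambda$-calculus. \emph{Inform. and Comput.} 118(1), 1995.
\end{thebibliography}

\end{document}
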